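\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{surgery}{Hyperbolic Dehn surgery theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\title{Free genus one knots with large volume, from ideal octahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Brittenham's theorem that the volumes of hyperbolic knots of free genus one are unbounded. The knots are obtained by Dehn filling links whose complements are glued directly from regular ideal octahedra.
\end{abstract}

\maketitle

\section{Introduction}

Every knot $K\subset S^3$ bounds a compact, connected, orientable surface, called a Seifert surface. Such a surface is \emph{free} if its exterior is a handlebody, and the \emph{free genus} $g_f(K)$ is the least genus of a free Seifert surface for $K$. The surfaces that Seifert's algorithm \cite{Se} produces from diagrams of $K$ are all free, so their least genus, the \emph{canonical genus} $g_c(K)$, is at least $g_f(K)$.

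Brittenham showed that an upper bound on $g_c$ gives an upper bound on the volume of a hyperbolic knot \cite{Br1}, while an upper bound on $g_f$ does not \cite{Br2}. We give a short proof of the second result.

\begin{theorem}[Brittenham]
For every $R>0$ there is a hyperbolic knot of free genus one whose complement has volume greater than $R$.
\end{theorem}

These knots have genus one, so together with \cite{Br1} this gives the following.

\begin{corollary}
Neither volume nor canonical genus is bounded among hyperbolic knots of genus one.
\end{corollary}

The proof in \cite{Br2} surrounds a genus one surface by many loops, running alternately in two directions, and performs long Dehn fillings on them. Most of that paper goes into ruling out essential spheres, disks, tori and annuli in the link complement, so that Thurston's hyperbolization theorem applies. An estimate of Adams \cite{Ad2} then converts many cusps into large volume. We know of no other proof. The later results of Stoimenow on free genus \cite{St}, and of Baker, Futer, Purcell and Schleimer on fibered knots \cite{BFPS}, concern genus at least two.

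We keep Brittenham's alternating loops and his use of Dehn filling, but we drill out two more loops, one around each band of the surface. The link complement then falls apart along thrice-punctured spheres into copies of one block, made of two regular ideal octahedra. This exhibits the hyperbolic structure and its volume at once. There is no analysis of essential surfaces, and neither hyperbolization nor the cusp estimate is used. The one substantial result we quote is the hyperbolic Dehn surgery theorem.

The block itself is well known. The piece $Y$ below is Agol's $A$-region, and its decomposition into two octahedra is his \cite[\S2]{Ag}. The piece $X$ comes from the decomposition of augmented links by Agol and D.~Thurston \cite[Appendix]{La}. Van der Veen \cite{Ve} builds graph complements from the same block, and gluing along thrice-punctured spheres goes back to Adams \cite{Ad1}. Twists of a genus two handlebody were also used by Kalfagianni and Purcell \cite{KP} in constructing knots of large volume. Our contribution is the observation that these blocks can be fitted around a free genus one Seifert surface.

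\section{Building the knots and the links}

Let $T$ be the torus $\mathbb R^2/\mathbb Z^2$ minus a small open round disk centered at $0$. We picture $T$ as a square with its corners cut off and its opposite sides identified. Let $e_1,e_2\subset T$ be the two arcs formed by the sides, and let $e_3,e_4$ be the diagonals. Removing a slightly larger concentric disk instead gives a once-punctured torus $F\subset\operatorname{int}T$. Its boundary $K$ crosses each $e_i$ twice. Put
\[
V=T\times[-1,1],\qquad \Sigma=\partial V,\qquad D_i=e_i\times[-1,1],\qquad c_i=\partial D_i ,
\]
and identify $F$ with $F\times\{0\}\subset V$. Note that $\Sigma$ is the double of $T$, and that $c_i$ is the double of $e_i$.

The arcs $e_1,e_2,e_3$ cut $T$ into two hexagons, each with one side on each arc. So $V$ consists of two balls glued along $D_1,D_2,D_3$. We may therefore embed $V$ in $S^3$ as a regular neighborhood of a planar theta graph, with $D_1,D_2,D_3$ as meridian disks of the three edges. Fix such an embedding. The exterior of $V$ is then the handlebody
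\[
W=P\times[0,1],\qquad\text{where $P$ is a pair of pants and}\quad \partial P\times\{\tfrac12\}=c_1\cup c_2\cup c_3 .
\]

If $\Phi$ is any PL homeomorphism of $V$, then $V$ is a regular neighborhood of $\Phi(F)$, so the exterior of $\Phi(F)$ is $W$. Hence \emph{the knot $\Phi(K)$ has free genus at most one}. Let $\tau_i\colon V\to V$ be a full twist along the disk $D_i$; on $\Sigma$ it is a Dehn twist about $c_i$. For $n,m\geq1$, our knots are
\[
K_{n,m}=\Phi_{n,m}(K),\qquad\text{where}\quad \Phi_{n,m}=(\tau_3^m\tau_4^m)^n\,\tau_3^m\tau_2^m\tau_1^m .
\]

To describe them by surgery, thicken $\Sigma$ and write $S^3=V\cup(\Sigma\times[0,2n])\cup W$, with $\partial V=\Sigma\times\{0\}$. Let $\gamma_j=c_3$ for even $j$ and $\gamma_j=c_4$ for odd $j$, and define the link
\[
L_n=K\ \cup\ \bigl((c_1\cup c_2)\times\{0\}\bigr)\ \cup\ \bigcup_{j=0}^{2n}\gamma_j\times\{j\}.
\]
Each component other than $K$ has a meridian $\mu$, and a longitude $\lambda$ given by a parallel curve in its level surface.

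\begin{lemma}\label{fill}
For suitable orientations of the longitudes, $S^3\setminus K_{n,m}$ is obtained from $S^3\setminus L_n$ by Dehn filling every component other than $K$ along the slope $\mu+m\lambda$.
\end{lemma}

\begin{proof}
Surgery along $\mu+m\lambda$ on a curve in a surface amounts to cutting along the surface and regluing by the $m$th power of a Dehn twist about the curve \cite{Li}. So our surgeries reglue level $0$ by $\tau_3^m\tau_2^m\tau_1^m$, and levels $1,\dots,2n$ alternately by $\tau_4^m$ and $\tau_3^m$. After collapsing the products $\Sigma\times[j,j+1]$, we are left with $V$ glued to $W$ by the composite of these maps, which is $\Phi_{n,m}|_\Sigma$. The map equal to $\Phi_{n,m}$ on $V$ and to the identity on $W$ is a homeomorphism from this manifold to $S^3=V\cup W$, and it takes $K$ to $K_{n,m}$.
\end{proof}

We use Thurston's theorem in the following form; see \cite[Theorem 5.8.2]{Th}, and \cite{NZ} for the volumes.

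\begin{surgery}
Let $M$ be a complete orientable hyperbolic $3$-manifold of finite volume. On each of some of its cusps choose a sequence of distinct slopes, and let $M_m$ be the result of filling these cusps along their $m$th slopes. Then $M_m$ is hyperbolic for all large $m$, and $\operatorname{vol}(M_m)\to\operatorname{vol}(M)$.
\end{surgery}

Let $v_8$ be the volume of the regular ideal octahedron. Proposition~\ref{link} below shows that $S^3\setminus L_n$ is hyperbolic, with volume $(4n+4)v_8$. The theorem follows from this.

\begin{proof}[Proof of the Theorem]
Choose $n$ with $(4n+4)v_8>R$. By Lemma~\ref{fill} and the Dehn surgery theorem, for large $m$ the knot $K_{n,m}$ is hyperbolic with volume greater than $R$. Its free genus is at most one, and is not zero because a hyperbolic knot is nontrivial.
\end{proof}

\section{The links $L_n$ are octahedral: preliminaries}

Let $O\subset\mathbb H^3$ be the regular ideal octahedron; its dihedral angles are $\pi/2$. Name its pairs of opposite ideal vertices $x,x'$ and $y,y'$ and $z,z'$. A face has one vertex from each pair, and we color the faces in checkerboard fashion:
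\[
\text{white: } xyz,\ xy'z',\ x'yz',\ x'y'z;\qquad
\text{black: } x'yz,\ xy'z,\ xyz',\ x'y'z'.
\]
A \emph{block} is the double of $O$ along its white faces. Since the angles are right, it is a hyperbolic manifold with totally geodesic boundary. The boundary consists of four thrice-punctured spheres, each the double of a black face.

\begin{lemma}\label{glue}
Let $M$ be obtained from $k$ blocks by gluing all of their boundary components in pairs, by any homeomorphisms. Then $M$ has a complete hyperbolic metric of volume $2kv_8$.
\end{lemma}

\begin{proof}
A homeomorphism of the thrice-punctured sphere is determined up to isotopy by its effect on the punctures and on the orientation \cite[Proposition 2.3]{FM}. All twelve possibilities are realized by symmetries of a doubled ideal triangle. So, without changing $M$, we may assume that the gluing maps are isometries taking black faces to black faces. The boundaries being totally geodesic, the metrics on the blocks combine to a hyperbolic metric on $M$, of volume $2kv_8$.

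On each octahedron, consider the distance to its center. Every isometry between two faces of $O$ extends to a symmetry of $O$, so these functions agree on identified faces. They define a proper $1$-Lipschitz function on $M$. Every Cauchy sequence therefore lies in a compact set, and $M$ is complete.
\end{proof}

To recognize blocks, we will meet a ball with six disjoint arcs or disks deleted from its boundary. Crushing each of the six to a point leaves a ball and does not change their complement. To identify that complement with $O$, it is then enough to check that the boundary is divided into the eight triangles listed above.

\section{The links $L_n$ are octahedral: proofs}

\begin{proposition}\label{inner}
Let $H$ be either of the hexagons into which $e_1,e_2,e_3$ cut $T$. Then
\[
X=(H\times[-1,1])\setminus(K\cup c_1\cup c_2\cup c_3)
\]
is homeomorphic to a block.
\end{proposition}

\begin{proof}
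The manifold $X$ is the double, along $H\times\{0\}$, of the ball $H\times[0,1]$ with six arcs deleted from its boundary. Three are the arcs of $K$ in $H\times\{0\}$. Call them $x,y,z$, where $x$ joins $e_2$ to $e_3$, $y$ joins $e_1$ to $e_3$, and $z$ joins $e_1$ to $e_2$. The other three, $x',y',z'$, lie on $c_1,c_2,c_3$ respectively. Each consists of the top and the two vertical sides of a rectangle $e_i\times[0,1]$.

Crush the six arcs to points. In $H\times\{0\}$, the central region $F\cap H$ becomes the triangle $xyz$, and the three strips between $K$ and $\partial T$ become $xy'z'$, $x'yz'$ and $x'y'z$. These are the white faces. The rectangles $e_i\times[0,1]$ become $x'yz$, $xy'z$ and $xyz'$. The rest of the boundary, namely $H\times\{1\}$ together with the three rectangles over $\partial T$, becomes $x'y'z'$. These are the black faces.
\end{proof}

\begin{proposition}\label{shell}
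The manifold
\[
Y=\bigl((\Sigma\setminus(c_1\cup c_2))\times[0,1]\bigr)\setminus\bigl((c_3\times\{0\})\cup(c_4\times\{1\})\bigr)
\]
is homeomorphic to a block.
\end{proposition}

\begin{proof}
Let $Q$ be $T$ cut along $e_1$ and $e_2$, that is, the square with its corners cut off. Since $\Sigma$ is the double of $T$, the manifold $Y$ is the double, along the four rectangles over the corners, of the ball $Q\times[0,1]$ with six sets deleted from its boundary. These are the rectangles $x,x'$ over the two copies of $e_1$, the rectangles $y,y'$ over the two copies of $e_2$, and the diagonals $z=e_3\times\{0\}$ and $z'=e_4\times\{1\}$. Choose the names so that $e_3$ runs from the corner between $x$ and $y$ to the corner between $x'$ and $y'$.

Crush the six sets to points. The two corner rectangles that meet $z$ become $xyz$ and $x'y'z$, and the two that meet $z'$ become $xy'z'$ and $x'yz'$. These are the white faces. The two halves of $Q\times\{0\}$ become $x'yz$ and $xy'z$, and the two halves of $Q\times\{1\}$ become $xyz'$ and $x'y'z'$. These are the black faces.
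\end{proof}

\begin{proposition}\label{link}
$S^3\setminus L_n$ has a complete hyperbolic metric of volume $(4n+4)v_8$.
\end{proposition}

\begin{proof}
For $i=1,2$, widen the component $c_i\times\{0\}$ to the annulus $c_i\times[0,2n]$. These annuli miss each other and the other components, so the complement is unchanged up to homeomorphism. In this complement, each of $D_1,D_2,D_3$ has lost its boundary and two points of $K$, and so is a thrice-punctured sphere. What remains of the level $\Sigma\times\{j\}$ is $\Sigma\setminus(c_1\cup c_2\cup\gamma_j)$, a pair of thrice-punctured spheres.

Cut along all of these surfaces, for $j=0,\dots,2n$. The handlebody $V$ gives two copies of $X$. The product $\Sigma\times[0,2n]$ gives $2n$ copies of $Y$, every second one upside down. The only other piece is
\[
W\setminus(c_1\cup c_2\cup c_3)=(P\times[0,1])\setminus(\partial P\times\{\tfrac12\})\ \cong\ (\operatorname{int}P)\times[0,1].
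\]
This is a product, so attaching it just glues the two thrice-punctured spheres at level $2n$ to each other. By Propositions~\ref{inner} and~\ref{shell}, $S^3\setminus L_n$ is thus obtained from $2n+2$ blocks by gluing their boundary components in pairs, and Lemma~\ref{glue} applies.
\end{proof}

\section{Concluding remarks}

The loops $c_1$ and $c_2$ are what make the argument short. They are not needed to make the number of cusps grow, but once they are removed, every level surface is cut into thrice-punctured spheres. Such spheres are rigid, so there are no gluing equations to solve. Filling the two loops in again costs nothing, since they bound disks in $V$ just as the other loops do.

The proof also identifies the limiting volumes: for fixed $n$, the volume of $K_{n,m}$ tends to $(4n+4)v_8$ as $m\to\infty$. We have not computed how large $m$ must be for a given $n$. The cusps of $L_n$ are tiled by Euclidean squares, so the bounds of Futer, Kalfagianni and Purcell \cite{FKP} in terms of slope length would be the natural tool for doing so.

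\end{document}
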